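# Knots Are Not Well-Quasi-Ordered by Their Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taniyama orders knots by letting $K\le K'$ when every projection of $K'$ is also a projection of $K$. We show that this is not a well-quasi-order: there is an explicit infinite antichain of prime, alternating, arborescent knots. Hence there are uncountably many downward-closed properties of knots, and they need not have finitely many obstructions. We then isolate a class of projections on which this cannot happen. For every $b$, testing only projections with at most $b$ local maxima yields a better-quasi-order on knots, and the projections of a fixed knot in that class form a regular language.

## 1. Introduction

### Context

A projection of a knot is a diagram from which the over/under information has been erased. Taniyama [Tan89] used projections to compare knots. He calls $K$ a *minor* of $K'$, written $K\le K'$, if every projection of $K'$ is a projection of $K$. In other words, crossing changes turn every diagram of $K'$ into a diagram of $K$.

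Each knot has finitely many minors, so this order is well-founded. The next structural question is whether it has an analogue of the Graph Minor Theorem [RS04]: does every infinite set of knots contain two comparable members? If so, every property of knots inherited by minors would be described by finitely many forbidden minors. We know of no earlier answer to this question, and we answer it negatively.

### State of the Art

Taniyama showed that the trefoil is a minor of every nontrivial knot [Tan89]. Medina and Salazar proved a Ramsey-type theorem: every large reduced projection is a projection of a large $(2,n)$-torus knot, twist knot, or connected sum of trefoils [MS19]. Cantarella *et al.* studied the related *descendant* relation, which tests only projections with the least number of crossings [CH+17]; see also [Ito22].

More is known if crossings may be smoothed as well as changed, as in the order of Endo, Itoh and Taniyama [EIT10]. On diagrams, these operations correspond to taking minors of plane graphs, which are well-quasi-ordered; see Medina, Mohar and Salazar [MMS19] and Lunel and Maria [LM25]. These theorems do not apply to Taniyama's order, in which smoothing is forbidden.

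### Our Contribution

First, we construct prime alternating knots $K_0,K_1,\dots$ with projections $P_0,P_1,\dots$ such that $P_n$ is a projection of $K_m$ only if $m=n$ (Theorem 4.2). The projection $P_n$ is a chain with a marked link near each end. Crossing changes can break the chain, but cannot shorten it. The shape is that of the classical antichain of paths with two marked ends for the subgraph order. The difficulty is that we must control all resolutions of $P_n$, including non-alternating ones, and we must compare knots rather than diagrams. We do so in Section 3, using 3-colourings and the Conway polynomial. Our diagrams are matched diagrams in the sense of Przytycki; see [DS14].

Second, we draw consequences in Section 4. In particular, every countable poset with finite principal ideals embeds in the induced order on projections.

Third, we show in Section 5 that antichains require projections with unboundedly many local maxima. If that number is bounded, we obtain a better-quasi-order (Theorem 5.3).

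## 2. Preliminaries

### 2.1. Quasi-Orders

A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence has terms $x_i\le x_j$ with $i<j$. In a wqo, every infinite sequence has an infinite ascending subsequence, and every upward-closed set is the upward closure of a finite set.

The downward-closed subsets of a wqo need not be wqo under inclusion [Rad54]. Nash-Williams' *better-quasi-orders* (bqos) repair this defect. We need only the following facts [NW68, Mil85].

- Every bqo is a wqo, and every finite quasi-order is a bqo.
- Subsets, monotone images, finite sums and finite products of bqos are bqos.
- Finite words over a bqo form a bqo under Higman's subword order [Hig52].
- The downward-closed subsets of a bqo form a bqo under inclusion.

### 2.2. Knots and Projections

Knots are tame and unoriented. As in [Tan89], we identify a knot with its mirror image. A *projection* $P$ is the image of a generic immersion of a circle in the sphere. A *resolution* of $P$ is a choice of over/under information at each double point. We say that $P$ *carries* $K$ if some resolution of $P$ is a diagram of $K$, and we write $\mathrm{Kn}(P)$ for the set of knots carried by $P$. Thus

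$$K\le K' \iff \text{every projection that carries }K'\text{ carries }K .$$

We also quasi-order projections, by letting $P\sqsubseteq P'$ iff $\mathrm{Kn}(P)\subseteq\mathrm{Kn}(P')$.

### 2.3. Tait Graphs and Invariants

A connected plane multigraph with edges signed $\pm1$ determines a link diagram, with one crossing per edge. It is called a *Tait graph* of the diagram. Changing a sign changes the corresponding crossing. A one-point union of Tait graphs gives a connected sum.

We write $\nabla_L(z)$ for the Conway polynomial of an oriented link $L$. It satisfies $\nabla_{L_+}-\nabla_{L_-}=z\nabla_{L_0}$, equals $1$ on the unknot, and vanishes on split links. For a knot it does not depend on orientation or mirroring.

Let $\nu(L)+1$ be the dimension over $\mathbb F_3$ of the space of Fox 3-colourings of $L$. We use the following classical results; see [Lic97, Prz98] for the first three.

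- **(F1)** $\nu$ is additive under connected sum. It is unchanged by *3-moves*, which add or remove three half-twists between two strands.
- **(F2)** $\nu(L)$ is the nullity modulo 3 of the Goeritz matrix. This is the signed Laplacian of a Tait graph of $L$, with the row and column of one vertex removed.
- **(F3)** If all signs of a Tait graph are equal, then the diagram is alternating, and the absolute value of the Goeritz determinant is the number of spanning trees.
- **(F4)** If moreover the graph is loopless and 2-connected, then the link is prime (Menasco [Men84]).

## 3. Fan Knots

### 3.1. Fans and Their Resolutions

**Definition 3.1 (Fan).** Let $k\ge1$ and $r=\lceil k/2\rceil$. The *fan* $G_k$ has vertices $h,v_1,\dots,v_r$ and edges $e_1,\dots,e_k$, where

$$e_{2j-1}=hv_j,\qquad e_{2j}=v_jv_{j+1},$$

with the convention $v_{r+1}=h$. We draw $v_1,\dots,v_r$ on a line and $h$ above it. If $k$ is even, we draw $e_k$ immediately to the right of $e_{k-1}$.

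The odd-numbered edges form a spanning tree $T$. To *switch off* $e_i$ means to contract it if $i$ is odd, and to delete it if $i$ is even. For $U\subseteq[1,k]$, let $G[U]$ be the graph obtained by switching off all edges with index outside $U$.

Switching off $e_i$ leaves $h$ as the only vertex shared by edges of smaller index and edges of larger index. Therefore $G[U]$ is the one-point union, at $h$, of the graphs $G[I]$, where $I$ ranges over the maximal intervals of $U$.

**Definition 3.2 (Fan knot).** Let $a\in\mathbb Z^k$. Switch off every $e_i$ with $a_i=0$. Replace every other $e_i$ by $2|a_i|$ edges, all with the sign of $a_i$. These edges are placed *in series* if $i$ is odd and *in parallel* if $i$ is even. We write $F(a)$ for the link with this Tait graph. For $w\in\mathbb N^k$, we write $P(w)$ for the projection of the diagram of $F(w)$.

Equivalently, the diagram of $F(a)$ is obtained from the projection with Tait graph $G_k$ by replacing the $i$th double point with a twist region of $2a_i$ signed half-twists. A region with no half-twists corresponds to switching off $e_i$. In particular, the diagram of $F(0)$ is a simple closed curve, namely the boundary of a regular neighbourhood of $T$. Since full twists do not change the number of components, every $F(a)$ is a knot.

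For $U\subseteq[1,k]$, let $a|U$ be the vector $a$ with its entries outside $U$ replaced by $0$.

**Lemma 3.3.**

1. $\mathrm{Kn}(P(w))=\{F(a)\mid |a_i|\le w_i\text{ for all }i\}$.
2. $F(a)$ is a connected sum of the knots $F(a|I)$, where $I$ ranges over the maximal intervals on which $a$ has no zero entry.
3. $F(a|\{i\})$ is the unknot for every $i$.

*Proof.* A resolution of $P(w)$ gives signs to the $2w_i$ crossings of the $i$th region. Their sum is $2a_i$ for some $a_i$ with $|a_i|\le w_i$, and every such $a_i$ occurs. Adjacent crossings with opposite signs cancel by a Reidemeister II move, and repeating this gives the diagram of $F(a)$. This proves (1).

Item (2) follows from the one-point union above. In (3), the Tait graph is a path or a set of loops, and Reidemeister I moves remove all crossings. ∎

So a twist region can be emptied, but emptying it splits the knot as a connected sum. No resolution joins the two remaining parts into a shorter fan. This is what smoothing would allow.

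### 3.2. Two Invariants

Both computations rest on a description of the spanning trees of a fan. We identify edges with their indices. For an interval $I$, call $S\subseteq I$ *admissible* if the symmetric difference $(T\cap I)\,\triangle\,S$ is a spanning tree of $G[I]$.

**Lemma 3.4.** A set $S\subseteq I$ is admissible iff it is a disjoint union of pairs $\{i,i+1\}$.

*Proof.* We use induction on $|I|$, the empty case being clear. Let $q=\max I$.

If $q\notin S$, then switching off $e_q$ shows that $S$ is admissible in $I$ iff it is admissible in $I\setminus\{q\}$.

Now let $q\in S$. If $I=\{q\}$, then $e_q$ is a loop when $q$ is even and a bridge when $q$ is odd, so $S$ is not admissible. Otherwise there are two cases.

- If $q$ is even, then $e_q$ and $e_{q-1}$ are parallel in $G[I]$. The tree contains $e_q$, so it must omit $e_{q-1}$.
- If $q$ is odd, then $e_q$ and $e_{q-1}$ meet at a vertex of degree 2 in $G[I]$. The tree omits $e_q$, so it must contain $e_{q-1}$.

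In both cases admissibility forces $q-1\in S$. Contracting one of these two edges and deleting the other yields $G[I\setminus\{q-1,q\}]$, whichever of them is contracted. So $S$ is admissible iff $q-1\in S$ and $S\setminus\{q-1,q\}$ is admissible in $I\setminus\{q-1,q\}$. ∎

The first invariant measures the length of an unbroken fan, whatever the signs of its crossings.

**Proposition 3.5.** If $k$ is even and $a\in\mathbb Z^k$ has no zero entry, then $\nabla_{F(a)}$ has degree exactly $k$.

*Proof.* Orient the simple closed curve $F(0)$. Each twist region is inserted along two arcs of this curve that face each other across one of its two complementary discs. Hence the two strands of every twist region are oppositely oriented.

The oriented smoothing of a crossing in such a region cuts across the region. Its other crossings then disappear by Reidemeister I moves. What remains is the crossingless tangle different from the empty twist region, and we denote it by $\infty$. Changing one crossing changes $a_i$ by $1$. So the skein relation, applied $|a_i|$ times, gives

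$$\nabla(\dots,a_i,\dots)=\nabla(\dots,0,\dots)\ \pm\ a_i z\,\nabla(\dots,\infty,\dots).$$

Smoothing preserves the orientations in the other regions, so we can expand in all regions in turn. We obtain

$$\nabla_{F(a)}=\sum_{S\subseteq[1,k]}\pm\Big(\prod_{i\in S}a_i\Big)z^{|S|}\,\nabla_{C_S},$$

where $C_S$ is the crossingless diagram with $\infty$ in the regions of $S$ and no twist in the others.

The diagram $C_S$ is the boundary of a regular neighbourhood of the spanning subgraph of $G_k$ with edge set $T\triangle S$. It is a single circle exactly when that subgraph is a tree. So $\nabla_{C_S}$ is $1$ if $S$ is admissible and $0$ otherwise.

Since $k$ is even, $[1,k]$ is admissible by Lemma 3.4. The coefficient of $z^k$ is therefore $\pm\prod_i a_i\neq0$, and no higher power occurs. ∎

The second invariant detects the entries that are divisible by 3.

**Proposition 3.6.** Let $a\in\mathbb Z^k$, and let $J_1,\dots,J_s$ be the maximal intervals on which no entry of $a$ is divisible by $3$. Then

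$$\nu(F(a))=\sum_{t=1}^s\nu(F(a|J_t)).$$

Each term is at most $1$, and it is $0$ if $|J_t|=1$.

*Proof.* If $3$ divides $a_i$, then 3-moves remove all $2a_i$ half-twists of the $i$th region. The formula follows from (F1) and Lemma 3.3(2). The claim about singletons follows from Lemma 3.3(3).

Let $J=J_t$. For $i\in J$ we have $2a_i\equiv\pm1\pmod 3$, so 3-moves reduce the $i$th region to a single crossing. This turns $F(a|J)$ into a link whose Tait graph is $G[J]$, with some choice of signs.

Removing $h$ from $G[J]$ leaves a path, or nothing. The corresponding Goeritz matrix is thus tridiagonal, with entries $\pm1$ next to the diagonal. A vector in its kernel modulo 3 is determined by its first coordinate, so the nullity is at most $1$. We conclude by (F1) and (F2). ∎

We also need intervals for which this bound is attained.

**Lemma 3.7.** Suppose that the entries of $a$ on the interval $J$ are alternately $1$ and $2$, and that $|J|\equiv2\pmod 3$. Then $\nu(F(a|J))=1$.

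*Proof.* Consider a spanning tree of the Tait graph of $F(a|J)$. It uses all edges, or all but one, of each series class. It uses no edge, or one edge, of each parallel class. It therefore determines a spanning tree of $G[J]$, hence an admissible set $S$. Exactly $\prod_{i\in S}2a_i$ spanning trees determine a given $S$.

Let $\tau_j$ be the number of spanning trees when $J$ is replaced by its first $j$ elements. Consecutive entries of $a$ have product $2$, so Lemma 3.4 gives

$$\tau_0=\tau_1=1,\qquad \tau_j=\tau_{j-1}+8\tau_{j-2}.$$

Modulo 3 this sequence repeats $1,1,0,-1,-1,0$. Hence $3$ divides $\tau_{|J|}$. By (F2) and (F3) we have $\nu(F(a|J))\ge1$, and Proposition 3.6 gives equality. ∎

## 4. An Infinite Antichain

### 4.1. The Construction

For $m\in\mathbb N$, let

$$w_m=(\,1,2,\ \mathbf 3,\ \underbrace{1,2,\,1,2,\,\dots,\,1,2}_{6m+2\text{ entries}},\ \mathbf 3,\ 1,2\,),$$

a vector of length $6m+8$. Put $K_m=F(w_m)$ and $P_m=P(w_m)$.

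**Lemma 4.1.** The knot $K_m$ is prime, alternating and arborescent. Moreover $\nu(K_m)=3$ and $\deg\nabla_{K_m}=6m+8$.

*Proof.* The Tait graph of $K_m$ has only positive edges. It is obtained from a cycle of length 2 by repeatedly subdividing and doubling edges. It is thus loopless, 2-connected and series-parallel. So $K_m$ is alternating by (F3) and prime by (F4). It is arborescent because series and parallel compositions correspond to tangle sums.

The two entries equal to 3 cut $w_m$ into intervals of lengths $2$, $6m+2$ and $2$. Each contributes $1$ to $\nu$ by Lemma 3.7, so $\nu(K_m)=3$ by Proposition 3.6. The degree is given by Proposition 3.5. ∎

**Theorem 4.2 (Main Theorem).** The projection $P_n$ carries $K_m$ iff $m=n$. Consequently $\{K_m\mid m\in\mathbb N\}$ is an infinite antichain for $\le$, and Taniyama's order is not a well-quasi-order, even on prime alternating arborescent knots.

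*Proof.* By construction $P_n$ carries $K_n$. Assume that $P_n$ carries $K_m$, and let $k=6n+8$. By Lemma 3.3(1), $K_m=F(a)$ for some $a\in\mathbb Z^k$ with $|a_i|\le(w_n)_i$ for all $i$.

The knot $K_m$ is prime, and it is nontrivial since $\nu(K_m)>0$. By Lemma 3.3(2), there is an interval $I$ on which $a$ has no zero entry and such that $K_m=F(a|I)$. In particular, $\nu(F(a|I))=3$.

For $i\in I\setminus\{3,k-2\}$ we have $1\le|a_i|\le2$, so $3$ does not divide $a_i$. Removing from $I$ the positions whose entries are divisible by 3 therefore leaves at most three intervals. By Proposition 3.6 and $\nu(F(a|I))=3$, there are exactly three, each with at least two elements.

Hence both $3$ and $k-2$ lie in $I$. The first of the three intervals lies in $\{1,2\}$ and the last lies in $\{k-1,k\}$, so they are equal to these sets. Since $I$ is an interval, $I=[1,k]$.

Thus $a$ has no zero entry, and Proposition 3.5 gives $\deg\nabla_{K_m}=k=6n+8$. By Lemma 4.1, $m=n$.

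Finally, if $m\ne n$, then $P_n$ is a projection of $K_n$ that does not carry $K_m$. So $K_m\not\le K_n$. ∎

### 4.2. Consequences

Call a set of knots *minor-closed* if it is downward-closed for $\le$.

**Corollary 4.3.** There are $2^{\aleph_0}$ minor-closed sets of knots. Some of them are not defined by finitely many forbidden minors, and some are undecidable.

*Proof.* For $A\subseteq\mathbb N$, let $\mathcal L_A$ be the set of knots that have no $K_m$ with $m\in A$ as a minor. This set is minor-closed. By Theorem 4.2, $K_n\in\mathcal L_A$ iff $n\notin A$. So the sets $\mathcal L_A$ are pairwise distinct. There are only countably many finite sets of knots, and only countably many algorithms. ∎

**Corollary 4.4.** Every countable poset in which each element has finitely many predecessors embeds in the quasi-order $\sqsubseteq$ on projections.

*Proof.* Mapping each element to its principal ideal embeds such a poset in the nonempty finite subsets of $\mathbb N$. For such a subset $A$, let $w_A$ be the concatenation, in increasing order, of the vectors $w_m$ with $m\in A$, separated by pairs of zeros. Every block then starts at an odd position. We claim that $P(w_A)\sqsubseteq P(w_B)$ iff $A\subseteq B$.

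If $A\subseteq B$, switching off the blocks indexed by $B\setminus A$ leaves the Tait graph of $F(w_A)$. So Lemma 3.3(1) gives $P(w_A)\sqsubseteq P(w_B)$.

Conversely, suppose that $P(w_A)\sqsubseteq P(w_B)$ and $m\in A$. Then $P(w_B)$ carries $K_m$. Since $K_m$ is prime, Lemma 3.3 shows that it comes from an interval inside a single block $w_n$ with $n\in B$. So $P_n$ carries $K_m$, and $m=n\in B$ by Theorem 4.2. ∎

When smoothing is allowed, every projection whose Tait graph has large enough tree-width yields a prescribed knot, by the grid theorem. This too fails without smoothing. We deduce it from a theorem of Duzhin and Shkolnikov [DS14]. A diagram is *matched* if its crossings can be partitioned into clasps, that is, twist regions of two crossings. They proved that the knot $9_{46}$ has no matched diagram.

**Proposition 4.5.** There are knot projections whose Tait graphs have arbitrarily large tree-width and which do not carry $9_{46}$.

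*Proof.* Take a large square grid and a spanning tree of it. Replace each tree edge by two edges in series, and each other edge by two edges in parallel. As in Section 3.1, this is the Tait graph of a knot projection, and it contains the grid as a minor. In any resolution, each pair of crossings either is a clasp or cancels by a Reidemeister II move. So every knot carried by this projection has a matched diagram. ∎

## 5. Projections with Boundedly Many Maxima

### 5.1. Morse Words

Draw a projection in the plane so that its local maxima, local minima and double points lie at distinct heights. Reading from top to bottom gives a *Morse word*. Its letters record these events, together with their positions among the current strands. We write $x_i$ for a double point between the $i$th and $(i+1)$st strands.

A *$b$-projection* is a projection that has a Morse word with at most $b$ maxima. For example, every projection of a closed braid on $b$ strands is one. Such a word never involves more than $2b$ strands at a time, so the alphabet is finite. The word has the form

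$$W=c_0\,u_1\,c_1\cdots u_s\,c_s,\qquad s<2b,$$

where the $c_t$ are maxima or minima and the $u_t$ are words in the letters $x_i$. Let $\mathcal W_b$ be the set of these words. We identify each of them with the projection it describes.

Each word $u$ in the letters $x_i$ induces a permutation $\pi(u)$ of the strands. We record these permutations in the letters, a standard way of combining Higman's lemma with a finite group.

**Definition 5.1.** The *type* of $W$ is the tuple $(c_0,\pi(u_1),c_1,\dots,\pi(u_s),c_s)$. The *decoration* of $u_t$ is obtained by replacing each of its letters $x$ by the pair $(\pi(p),x)$, where $p$ is the prefix of $u_t$ preceding that letter.

We write $W\preceq W'$ if $W$ and $W'$ have the same type and, for each $t$, the decoration of $u_t$ is a subword of the decoration of $u'_t$.

**Lemma 5.2.** The quasi-order $(\mathcal W_b,\preceq)$ is a bqo, and $W\preceq W'$ implies $W\sqsubseteq W'$.

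*Proof.* There are finitely many types. The words of a given type embed in a finite product of subword orders over finite alphabets. So $\preceq$ is a bqo by Section 2.1.

Suppose that $W\preceq W'$, and fix $t$. Write $u_t=y_1\cdots y_\ell$. The embedding of decorations gives a factorization

$$u'_t=g_0\,y_1\,g_1\cdots y_\ell\,g_\ell$$

in which the prefixes preceding $y_j$ in $u_t$ and in $u_t'$ induce the same permutation, for every $j$. By induction on $j$, the permutations $\pi(g_0),\dots,\pi(g_{\ell-1})$ are all the identity. So is $\pi(g_\ell)$, because $\pi(u_t)=\pi(u'_t)$.

Resolve each $g_j$ by letting its $p$th strand pass over its $q$th strand whenever $p<q$, where strands are numbered at the top of $g_j$. The strands then lie in disjoint layers, and each ends in the position where it started. The resulting braid is therefore trivial.

Given any resolution of $W$, copy it on the letters $y_j$ of $W'$, and resolve all the $g_j$ in this way. The two diagrams represent the same knot. ∎

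### 5.2. A Better-Quasi-Order on Knots

Write $K\le_b K'$ if every $b$-projection that carries $K'$ carries $K$. Taniyama's order is the intersection of the quasi-orders $\le_b$, for $b\ge1$.

**Theorem 5.3.** Let $b\ge1$.

1. The $b$-projections are better-quasi-ordered by $\sqsubseteq$.
2. Knots are better-quasi-ordered by $\le_b$.
3. For every knot $K$, the words of $\mathcal W_b$ that carry $K$ form a regular language.

*Proof.* By Lemma 5.2, the $b$-projections are a monotone image of a bqo. This proves (1).

For (2), let $D(K)$ be the set of $b$-projections that do not carry $K$. This set is downward-closed for $\sqsubseteq$, and $K\le_b K'$ iff $D(K)\subseteq D(K')$. The downward-closed subsets of a bqo form a bqo, and (2) follows. Well-quasi-ordering alone in (1) would not suffice for this step.

For (3), the set of words that carry $K$ is upward-closed for $\preceq$ by Lemma 5.2. It is therefore the upward closure of finitely many words. A finite automaton can compute the type and the decorations of its input. Whether the input describes a single closed curve depends only on its type. The automaton can also test for finitely many fixed subwords in the decorations. So it recognizes this upward closure. ∎

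**Corollary 5.4.** Let $\mathcal A$ be any infinite antichain for $\le$, and let $b\ge1$. There are distinct knots $J_0,J_1,\dots$ in $\mathcal A$ such that, for all $i<j$, every projection that carries $J_j$ but not $J_i$ has more than $b$ maxima in every Morse position.

*Proof.* By Theorem 5.3(2), we can extract from $\mathcal A$ an infinite sequence that is ascending for $\le_b$. ∎

## 6. Conclusion and Perspectives

Taniyama's order has infinite antichains, already among prime alternating knots whose Tait graphs are series-parallel. So the finite-obstruction theory available for diagrams under smoothing does not survive when only crossing changes are allowed. It does survive on projections with boundedly many maxima. There, a long projection consists of a few long braids, and crossing changes can erase any stretch of a braid whose permutation is trivial.

Two questions remain. First, Theorem 5.3 concerns $\le_b$, and does not show that $\le$ itself is a wqo on knots of bounded bridge number. Such knots also have projections with arbitrarily many maxima, and we do not know the answer even for 2-bridge knots. Second, our proof of Theorem 5.3(3) does not construct the automaton. Computing it from $K$ and $b$ would give a decision procedure for $\le_b$.
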